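\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The star-shapedness problem for orbits of compact groups and the range of an eigenfunction}
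\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $K$ be a compact connected Lie group and let $V$ be a finite dimensional real representation of $K$. By a {\it coefficient} of $V$ we mean a function
\begin{equation}\label{coef}
F:K\to\C,\qquad F(k)=L_1(kv_1)+\cdots+L_m(kv_m),
\end{equation}
where $m\geq 1$, $v_j\in V$ and the maps $L_j:V\to\C$ are $\R$-linear. The ranges $F(K)$ are the planar linear images of the orbits of $K$ in the spaces $V^{\oplus m}$. In this paper we determine when all these sets are star-shaped about the mean value $F_0:=\int_KF\,dk$. We do this for every representation of a semisimple $K$, and for every irreducible representation of an arbitrary $K$. The answer is a numerical condition on Casimir eigenvalues.

The sufficiency of the condition comes from a statement in which no group appears: on a closed connected manifold with first Betti number zero, the range of a nonconstant complex valued eigenfunction of the Laplacian is star-shaped about the origin.

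\subsection{Star-shapedness problem}

A set $S\subset\C$ is {\it star-shaped about} $c$ if it contains the segment from $c$ to each of its points. The problem is the following.
\begin{enumerate}
\item[(S)] For which pairs $(K,V)$ is $F(K)$ star-shaped about $F_0$ for every coefficient $F$ of $V$?
\end{enumerate}

Its model is the $C$-numerical range $\{\tr(CUAU^{-1}):U\in\SU(n)\}$ of a complex matrix $A$. This set is convex if $C$ is Hermitian, by Westwick's extension \cite{W} of the Toeplitz--Hausdorff theorem, but not in general. Cheung--Tsing \cite{CTs} proved that it is always star-shaped. Tam \cite{T} conjectured the same for the adjoint action of $K$ on $\fk\otimes\C$, for any semisimple $K$. This was proved in types $A$, $D$, $E_6$, $E_7$ by Djokovi\'c--Tam \cite{DT} and in type $B$ by Cheung--Tam \cite{CTa}. Lau--Ng--Tsing \cite{LNT} treated $\SO(n)\times\SO(n)$ acting on real matrices. In the other direction, Dirr, Helmke, Kleinsteuber and Schulte-Herbr\"uggen \cite{DHKS} showed that star-shapedness can fail when $\SU(n)$ is replaced by a subgroup. The basic device of \cite{CTs} and \cite{DT} is to fill in ellipses traced out by circle subgroups. It requires a circle acting with a single nonzero frequency, and most representations admit no such circle.

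Write $\fk_1,\dots,\fk_s$ for the simple ideals of the Lie algebra $\fk$ of $K$. For an irreducible representation $W$, let $c_p(W)\geq 0$ be the Casimir eigenvalue of $\fk_p$ on $W$. Theorem \ref{criterion} solves (S) for semisimple groups.

\medskip\noindent
{\bf Theorem:} {\it Let $K$ be semisimple and let $V_1,\dots,V_r$ be the nontrivial irreducible constituents of $V$. The following are equivalent.}
\begin{enumerate}
\item[(A)] {\it For every coefficient $F$ of $V$, the set $F(K)$ is star-shaped about $F_0$.}
\item[(B)] {\it There are $t_1,\dots,t_s\geq 0$ with $\sum_p t_p\,c_p(V_j)=1$ for $j=1,\dots,r$.}
\item[(C)] {\it For every coefficient $F$ of $V$ with $F_0=0$, every $k\in K$ can be joined to a zero of $F$ by a path along which $F$ stays in $\R_{\geq0}\,F(k)$.}
\end{enumerate}

For irreducible representations we obtain the shape more precisely. Call a set
$$\{re^{i\theta}:\ 0\leq r\leq\rho(\theta)\},\qquad \rho:\R/2\pi\Z\to(0,\infty)\ \text{continuous},$$
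a {\it radial disc}. In Theorem \ref{irreducible} we prove the following.

\medskip\noindent
{\bf Theorem:} {\it Let $V$ be an irreducible real representation of dimension at least $3$ of a compact connected Lie group. Then the range of every coefficient of $V$ is a radial disc or a segment containing $0$.}
\medskip

Here and below a segment may be a single point. In dimension $2$ the orbits are circles, so the hypothesis on the dimension is needed.

\subsection{Relation to eigenfunctions}

Gichev \cite{G} proved that on a closed manifold $M$ with $H^1(M,\R)=0$, two real eigenfunctions $u,v$ of the Laplacian with the same nonzero eigenvalue have a common zero. In other words, $0$ lies in the range of $F=u+iv$. We show in Theorem \ref{range} that every connected component of the preimage under $F$ of a closed ray from the origin contains such a zero, and that $F(M)$ is a radial disc or a segment. A real potential is allowed, and in that generality the conclusion characterizes the vanishing of $H^1(M,\R)$. There is also a version for open manifolds (Proposition \ref{open}).

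The proof pairs the conserved current $u\nabla v-v\nabla u$ with a closed $1$-form concentrated near a level set of the argument of $F$. Neither ingredient is new. The divergence equation for the argument underlies Solomon's theorem \cite{S} on harmonic maps omitting a great subsphere of codimension two. The principle that a closed leaf of a harmonic $1$-form cannot bound is found in Calabi's work \cite{C}.

\subsection{Numerical ranges}

In Section \ref{secirr} we apply these results to the values of irreducible characters and to the isotropy representations of all real simple Lie algebras. The adjoint case gives Tam's conjecture, with the stronger conclusions above. We also show that $\SU(n)$ is the only closed connected irreducible subgroup of $\SU(n)$ for which the theorem of Cheung--Tsing holds for tuples of matrices (Corollary \ref{relative}).

\subsection{Examples}

Section \ref{secex} shows that the results are sharp in several respects. In particular, every compact set which is star-shaped about $0$ is a limit of ranges of coefficients of irreducible representations.

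\vskip2ex
Sections \ref{secphase} and \ref{secrange} use no representation theory.

\section{Notation and Preliminaries on Casimir Operators}

Throughout, $K$ is a compact connected Lie group with identity $e$ and normalized Haar measure $dk$. Representations are real and finite dimensional unless otherwise stated. Each is given an invariant inner product, and $\pi$ denotes the action both of $K$ and of $\fk$. The coefficients of $V$ form the complex span of the matrix entries of $\pi$. Coefficients of a nontrivial irreducible representation have mean zero. Hence, for any coefficient $F$ of $V$, the function $F-F_0$ is a coefficient of the sum of the nontrivial constituents of $V$.

On a Riemannian manifold we put $\Delta=\dv\nabla$ and integrate against the Riemannian density. Manifolds are smooth, connected and without boundary; they need not be orientable.

Let $\{X_a\}$ be an orthonormal basis of $\fk$ for some $\Ad$-invariant inner product, and put $\Omega=\sum_a\pi(X_a)^2$. In the corresponding bi-invariant metric on $K$ the curves $k\exp(tX_a)$ are geodesics. Therefore, for $F$ as in (\ref{coef}),
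\begin{equation}\label{lap}
\Delta F(k)=\sum_a\frac{d^2}{dt^2}\Big|_{t=0}F(k\exp tX_a)=\sum_jL_j(k\,\Omega v_j).
\end{equation}
The operator $\Omega$ is symmetric and commutes with $K$. Its eigenspaces are thus subrepresentations, so it is a real scalar on any irreducible representation.

Give each simple ideal $\fk_p$ the negative of its Killing form, with norm $|\cdot|$. Let $\Omega_p=\sum_a\pi(X_a)^2$, where now $X_a$ runs over an orthonormal basis of $\fk_p$. By the same argument, on an irreducible representation $W$,
$$\Omega_p=-c_p(W)\,\mathrm{Id}.$$
Since the $\pi(X_a)$ are skew-symmetric, $c_p(W)\geq0$, with equality if and only if $\fk_p$ acts trivially. With this normalization $c_p(\fk_q)=\delta_{p,q}$.

\begin{lemma}\label{char}
Let $K$ be semisimple, let $W$ be irreducible and put $\varphi_W(k)=\tr\pi(k)/\dim W$. For $X=X_1+\cdots+X_s$ with $X_p\in\fk_p$,
$$\varphi_W(\exp X)=1-\sum_{p=1}^s\frac{c_p(W)}{2\dim\fk_p}\,|X_p|^2+O(|X|^3).$$
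\end{lemma}
\begin{proof}
We have $\tr\pi(X)=0$. The symmetric form $\tr(\pi(X)\pi(Y))$ is invariant, so distinct simple ideals are orthogonal for it, and on each $\fk_p$ it is a multiple of the Killing form. Summing over an orthonormal basis of $\fk_p$ gives
$$\tr\pi(X_p)^2=-\frac{c_p(W)\dim W}{\dim\fk_p}\,|X_p|^2.$$
Now expand $\tr\exp\pi(X)$.
\end{proof}

\section{Preliminary Analysis of the Phase}\label{secphase}

\begin{definition}
A smooth function $F=u+iv$ on a Riemannian manifold $M$ is a {\it standing wave} if $\Delta F=qF$ for some smooth {\it real} function $q$. Its {\it current} is the vector field
$$J=\im(\overline F\,\nabla F)=u\nabla v-v\nabla u.$$
\end{definition}

A constant multiple of a standing wave is a standing wave. We have $\dv J=u\Delta v-v\Delta u=0$, and hence
\begin{equation}\label{flux}
\int_M dh(J)=\int_M\dv(hJ)=0\qquad\text{for every } h\in C_c^\infty(M).
\end{equation}
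If $F\neq0$ on an open set and $F=|F|e^{i\theta}$ there with $\theta$ smooth, then
\begin{equation}\label{polar}
J=|F|^2\,\nabla\theta.
\end{equation}

Let $H^1_c(M,\R)$ be the de Rham cohomology with compact supports. It vanishes exactly when every compactly supported closed $1$-form is the differential of a compactly supported function. The next proposition is the only place where the topology of $M$ enters.

\begin{proposition}\label{key}
Assume that $H^1_c(M,\R)=0$. Let $F$ be a standing wave on $M$ and put $Y=F^{-1}(\R_{>0})$. If $Z\subset Y$ is nonempty, compact and open in $Y$, then $Z=M$.
\end{proposition}
\begin{proof}
Choose an open set $O\subset M$ with $O\cap Y=Z$. After shrinking it, we may assume $\re F>0$ on $O$. Then $\theta=\arg F\in(-\pi/2,\pi/2)$ is a smooth function on $O$ whose zero set is $Z$.

Let $N\supset Z$ be an open set whose closure is compact and contained in $O$. Its boundary is compact and misses $Z$, so there is $\varepsilon>0$ with $|\theta|>\varepsilon$ on $\partial N$. Thus $\{x\in\overline N:|\theta(x)|\leq\varepsilon\}$ is a compact subset of $N$.

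Take a smooth function $\beta\geq0$ on $\R$ which is positive exactly on $(-\varepsilon,\varepsilon)$. The form $\beta(\theta)\,d\theta$ on $N$ extends by zero to a smooth, closed, compactly supported $1$-form on $M$. By hypothesis it equals $dh$ for some $h\in C_c^\infty(M)$. Equations (\ref{flux}) and (\ref{polar}) give
$$0=\int_Mdh(J)=\int_N\beta(\theta)\,|F|^2\,|\nabla\theta|^2.$$
The integrand is nonnegative, so $\nabla\theta=0$ on the open set $\{x\in N:|\theta(x)|<\varepsilon\}$, which contains $Z$. Hence $\theta$ vanishes on a neighborhood of each point of $Z$, and $Z$ is open in $M$. Since $Z$ is also closed and $M$ is connected, $Z=M$.
\end{proof}

We shall need two standard facts on elliptic equations with smooth coefficients.
\begin{enumerate}
\item[(U)] A solution of $\Delta w=qw$ on a connected manifold which vanishes on a nonempty open set vanishes identically \cite{A}.
\item[(M)] A real solution of $\dv(a\nabla w)=0$, with $a>0$, is constant near any point at which it has a local maximum or minimum \cite[Theorem 3.5]{GT}.
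\end{enumerate}

\begin{lemma}\label{phase}
Let $M$ be compact and let $F$ be a standing wave whose range is not contained in a line through $0$.
\begin{enumerate}
\item[(a)] The map $F/|F|$, from $M^*=\{F\neq0\}$ to the unit circle, is open.
\item[(b)] This map is surjective.
\end{enumerate}
\end{lemma}
\begin{proof}
First, $F/|F|$ is not constant on any nonempty open subset of $M^*$. If it were equal to $e^{i\alpha}$ there, then $\im(e^{-i\alpha}F)$ would vanish on all of $M$ by (U), against the hypothesis.

A local branch $\theta$ of $\arg F$ satisfies $\dv(|F|^2\nabla\theta)=0$. By (M) it has no local extremum. It therefore maps connected open sets onto open intervals, which proves (a).

Suppose that (b) fails. After multiplying $F$ by a constant, we may assume that it takes no positive real value. Then $\theta=\arg F\in(0,2\pi)$ is smooth on all of $M^*$. Let $\chi$ be a smooth nondecreasing function on $\R$, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For $\varepsilon>0$ the function $\chi(|F|/\varepsilon)\,\theta$ extends by zero to a smooth function on $M$. Applying (\ref{flux}) to it, we get
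\begin{equation}\label{cut}
\int_{M^*}\chi(|F|/\varepsilon)\,|F|^2|\nabla\theta|^2
=-\int_{M^*}\frac{\theta}{\varepsilon}\,\chi'(|F|/\varepsilon)\,\langle\nabla|F|,J\rangle.
\end{equation}
We have $\bigl|\nabla|F|\bigr|\leq|\nabla F|$ and $|J|\leq|F|\,|\nabla F|$. So the right side is at most
$$4\pi\,(\max\chi')\int_{\{0<|F|\leq2\varepsilon\}}|\nabla F|^2$$
in absolute value. This tends to $0$ with $\varepsilon$, because the domains of integration decrease to the empty set. The left side of (\ref{cut}) increases to $\int_{M^*}|F|^2|\nabla\theta|^2$. Hence $\theta$ is locally constant on $M^*$, contrary to the first paragraph.
\end{proof}

\section{The Range of an Eigenfunction}\label{secrange}

\begin{lemma}\label{disc}
Let $F$ be a standing wave on a compact manifold $M$. If $F(M)$ is star-shaped about $0$, then it is a radial disc or a segment containing $0$.
\end{lemma}
\begin{proof}
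If $F(M)$ lies in a line through $0$, it is a segment. Otherwise put
$$\rho(\theta)=\max\{r\geq0:\ re^{i\theta}\in F(M)\}.$$
Then $F(M)=\{re^{i\theta}:0\leq r\leq\rho(\theta)\}$. The function $\rho$ is positive by Lemma \ref{phase}(b), and upper semicontinuous because $F(M)$ is compact.

Fix $\alpha$ and $0<\delta<\rho(\alpha)$. The set $\{|F|>\rho(\alpha)-\delta\}$ is open and contains a point at which $F$ has argument $\alpha$. By Lemma \ref{phase}(a), $F$ takes on this set every argument close to $\alpha$. Thus $\rho>\rho(\alpha)-\delta$ near $\alpha$, and $\rho$ is lower semicontinuous as well.
\end{proof}

\begin{theorem}\label{range}
Let $M$ be a compact Riemannian manifold with $H^1(M,\R)=0$. Let $F$ be a standing wave on $M$ whose range is not contained in an open ray $\R_{>0}\,e^{i\alpha}$.
\begin{enumerate}
\item[(a)] For each $\alpha$, every connected component of $F^{-1}(\R_{\geq0}\,e^{i\alpha})$ contains a zero of $F$.
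\item[(b)] $F(M)$ is a radial disc or a segment containing $0$.
\end{enumerate}
In particular, (a) and (b) hold whenever $\Delta F=-\lambda F$ with $\lambda>0$.
\end{theorem}
\begin{proof}
We may take $\alpha=0$. The set $X=F^{-1}(\R_{\geq0})$ is compact. Suppose that a component $C$ of $X$ misses $F^{-1}(0)$. In a compact Hausdorff space a component is the intersection of the open and closed sets containing it. As $F^{-1}(0)$ is compact, some finite intersection $Z$ of these sets already misses $F^{-1}(0)$. Then $Z$ is a nonempty compact open subset of $F^{-1}(\R_{>0})$. Proposition \ref{key} gives $Z=M$, so $F(M)\subset\R_{>0}$, which was excluded. This proves (a).

Let $F(x)\neq0$ and let $C$ be the component of $x$ in $F^{-1}(\R_{\geq0}F(x))$. By (a), $F(C)$ is a connected subset of a ray containing both $0$ and $F(x)$. So it contains the segment between them. Hence $F(M)$ is star-shaped about $0$, and (b) follows from Lemma \ref{disc}.

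Finally, if $\Delta F=-\lambda F$ with $\lambda>0$, then $\int_MF=0$, so $F(M)$ lies in no open ray.
\end{proof}

\begin{remark}
The theorem fails on every compact $M$ with $H^1(M,\R)\neq0$. Indeed, Hodge theory provides a nonzero harmonic $1$-form $\omega$ with periods in $2\pi\Z$. The function $F(x)=\exp(i\int_{x_0}^x\omega)$ satisfies $\Delta F=-|\omega|^2F$, and its range is the unit circle.
\end{remark}

\begin{corollary}
\begin{enumerate}
\item[(a)] A nonconstant homogeneous harmonic polynomial $\R^n\to\C$, $n\geq3$, takes on the unit sphere every value that it takes in the unit ball.
\item[(b)] Let $M$ be compact with $H^1(M,\R)=0$, and let $f:M\to S^n$ be a nonconstant harmonic map. Then every planar linear image of $f(M)\subset\R^{n+1}$ is a radial disc or a segment containing $0$.
\end{enumerate}
\end{corollary}
\begin{proof}
In (a), the restriction to $S^{n-1}$ is an eigenfunction with nonzero eigenvalue, and $H^1(S^{n-1},\R)=0$. Use Theorem \ref{range} and homogeneity.

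In (b), the harmonic map equation is $\Delta f=-|df|^2f$. For a linear map $L:\R^{n+1}\to\C$, the function $F=L\circ f$ is thus a standing wave with $\int_M|df|^2F=0$. So its range lies in no open ray, and Theorem \ref{range} applies.
\end{proof}

\begin{proposition}\label{open}
Let $M$ be noncompact with $H^1_c(M,\R)=0$, for instance $M=\R^d$ with $d\geq2$. If $F$ is a standing wave tending to $0$ at infinity, then $F(M)\cup\{0\}$ is star-shaped about $0$.
\end{proposition}
\begin{proof}
Otherwise, after a rotation, $F$ takes a value $r>0$ and omits some $t\in(0,r)$. The set $Z=F^{-1}([t,\infty))=F^{-1}((t,\infty))$ is then nonempty, compact and open in $F^{-1}(\R_{>0})$. By Proposition \ref{key}, $M=Z$ is compact, a contradiction.
\end{proof}

\section{Criterion for Star-shapedness}

Let $V_1,\dots,V_r$ be the nontrivial irreducible constituents of a representation $V$ of $K$. Consider the system
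\begin{equation}\label{B}
\sum_{p=1}^st_p\,c_p(V_j)=1\quad(j=1,\dots,r),\qquad t_1,\dots,t_s\geq0.
\end{equation}
We first prove sufficiency, for which $K$ need not be semisimple.

\begin{proposition}\label{suff}
Assume that (\ref{B}) has a solution, and let $F$ be a coefficient of $V$ with $F_0=0$. Then every $k\in K$ can be joined to a zero of $F$ by a path along which $F$ stays in $\R_{\geq0}F(k)$. In particular, $F(K)$ is star-shaped about $0$.
\end{proposition}
\begin{proof}
We may assume $F(k)\neq0$. Then $r\geq1$, so some $t_p$ is positive. Let $H\subset K$ be the connected subgroup whose Lie algebra is the sum of the $\fk_p$ with $t_p>0$. By Weyl's theorem $H$ is compact with finite fundamental group. Hence $H^1(H,\R)=0$.

Give $H$ the bi-invariant metric in which these ideals are orthogonal and $\fk_p$ carries the quadratic form $t_p^{-1}|\cdot|^2$. The associated operator $\Omega$ is $\sum_pt_p\Omega_p$. By (\ref{B}) it equals $-\mathrm{Id}$ on every $V_j$. Since $F_0=0$, the function $f(h)=F(kh)$ on $H$ is a coefficient of $V_1\oplus\cdots\oplus V_r$. So (\ref{lap}), applied to $H$, gives $\Delta f=-f$.

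By Theorem \ref{range}(a), the component of $e$ in $f^{-1}(\R_{\geq0}F(k))$ contains a zero of $f$. This preimage is a compact semianalytic subset of $H$, and such sets can be triangulated \cite{L}. Its components are therefore path connected. Translating by $k$ gives the required path. Along it, $F$ takes every value between $F(k)$ and $0$.
\end{proof}

\begin{theorem}\label{criterion}
For a representation $V$ of a compact connected semisimple Lie group $K$, the following are equivalent.
\begin{enumerate}
\item[(A)] For every coefficient $F$ of $V$, the set $F(K)$ is star-shaped about $F_0$.
\item[(B)] The system (\ref{B}) has a solution.
\item[(C)] For every coefficient $F$ of $V$ with $F_0=0$, every $k\in K$ can be joined to a zero of $F$ by a path along which $F$ stays in $\R_{\geq0}F(k)$.
\end{enumerate}
In particular, if $\fk$ is simple, these conditions hold exactly when all the nontrivial constituents of $V$ have the same Casimir eigenvalue.
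\end{theorem}
\begin{proof}
(B)$\Rightarrow$(C) is Proposition \ref{suff}. For (C)$\Rightarrow$(A), apply (C) to the coefficient $F-F_0$ and use the intermediate value theorem.

(A)$\Rightarrow$(B): There is nothing to prove if $r=0$. Replacing $K$ by its image in the orthogonal group of $V$ does not change the ranges of the coefficients, and it only removes from (\ref{B}) unknowns whose coefficients are all zero. So we may assume that $K$ acts faithfully. Then
\begin{equation}\label{pos}
\sum_{j=1}^rc_p(V_j)>0\qquad\text{for every }p.
\end{equation}

Suppose that (B) fails. Then $(1,\dots,1)\in\R^r$ lies outside the closed convex cone spanned by the $s$ vectors $(c_p(V_1),\dots,c_p(V_r))$. Separating it from this cone, we find $a_1,\dots,a_r\in\R$ with $\sum_ja_j>0$ and $\sum_ja_jc_p(V_j)\leq0$ for all $p$. Subtract a small positive number from every $a_j$ and rescale. In view of (\ref{pos}), we obtain
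\begin{equation}\label{sep}
\sum_ja_j=1,\qquad\sum_ja_j\,c_p(V_j)<0\quad\text{for every }p.
\end{equation}

With the normalized characters of Lemma \ref{char}, define the real functions
$$f=\frac1r\sum_j\varphi_{V_j},\qquad g=\sum_ja_j\,\varphi_{V_j}.$$
Then $F=f+ig$ is a coefficient of $V$, with $F_0=0$ and $F(e)=1+i$.

By Lemma \ref{char} and (\ref{sep}), $e$ is a critical point of $g$ with positive definite Hessian. So $g\geq1$ on some open neighborhood $N$ of $e$. On the other hand, $f\leq1$, with equality only at elements acting trivially on every $V_j$, that is, only at $e$. By compactness there is $\delta\in(0,1)$ with $f\leq1-\delta$ outside $N$.

Let $1-\delta<\tau<1$. If $f(k)=\tau$, then $k\in N$, and so $g(k)\geq1>\tau$. Thus $F$ omits the value $\tau(1+i)$, and (A) fails.
\end{proof}

\begin{remark}
The function $F$ in the last step is built from characters, so it uses several vectors $v_j$ in (\ref{coef}). If one asks only about $m=1$, then (B) is still sufficient, but we do not claim that it is necessary.
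\end{remark}

\begin{question}
What is the exact criterion for a reducible representation of a group with positive dimensional center? In this case Proposition \ref{suff} gives only a sufficient condition.
\end{question}

\section{Irreducible Representations and Numerical Ranges}\label{secirr}

\begin{theorem}\label{irreducible}
Let $V$ be an irreducible real representation of a compact connected Lie group $K$, with $\dim V\geq3$. Then the range of every coefficient of $V$ is a radial disc or a segment containing $0$, and property (C) holds.
\end{theorem}
\begin{proof}
Irreducible real representations of a torus have dimension at most $2$. So some $\fk_p$ acts nontrivially, $c_p(V)>0$, and (\ref{B}) has a solution. Every coefficient $F$ has mean zero. By Proposition \ref{suff}, (C) holds and $F(K)$ is star-shaped about $0$.

Now give $K$ any bi-invariant metric. The operator $\Omega$ is a real scalar on $V$, so $F$ is a standing wave on $K$ by (\ref{lap}). Lemma \ref{disc}, which makes no assumption on $H^1$, completes the proof.
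\end{proof}

If $\dim V=1$, the coefficients are constant. If $V$ is irreducible of dimension $2$, a nonzero orbit is a circle. Thus an irreducible $V$ satisfies (A) if and only if $\dim V\neq2$.

\begin{corollary}\label{list}
Each of the following sets is a radial disc or a segment containing $0$.
\begin{enumerate}
\item[(a)] The set $\{\tr(A\pi(k)):k\in K\}$, where $\pi$ is an irreducible complex representation of dimension at least $2$ and $A$ is any complex linear endomorphism. In particular, this applies to the set of values of the character of $\pi$.
\item[(b)] Any planar linear image of a $K$-orbit in $\fp^{\oplus m}$, where $\fk\oplus\fp$ is a Cartan decomposition of a noncompact real simple Lie algebra not isomorphic to $\mathfrak{sl}_2(\R)$, and $K$ is the connected subgroup of the adjoint group with Lie algebra $\fk$.
\item[(c)] The set $\{\kappa(c,\Ad(k)x):k\in K\}$, where $K$ is semisimple, $c,x\in\fg=\fk\otimes\C$, and $\kappa$ is the Killing form of $\fg$.
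\end{enumerate}
\end{corollary}
\begin{proof}
In (a), the underlying real representation is irreducible or is the sum of two copies of an irreducible one. As $\pi(K)$ is not abelian, this constituent has dimension at least $3$. In (b), $\fp$ is irreducible of dimension at least $3$. In both cases Theorem \ref{irreducible} applies.

In (c), the function in question is a coefficient of $\fk$. Since $c_p(\fk_q)=\delta_{p,q}$, it satisfies $\Delta F=-F$ for the metric on $K$ given by the negative of the Killing form. Apply Theorem \ref{range}.
\end{proof}

Part (c) contains the conjecture of \cite{T} in all types. Next we consider the relative numerical ranges of \cite{DHKS}, allowing tuples of matrices.

\begin{corollary}\label{relative}
Let $n\geq2$ and let $K\subset\SU(n)$ be a closed connected subgroup acting irreducibly on $\C^n$. The sets
$$\Bigl\{\sum_{j=1}^m\tr(C_jkA_jk^{-1}):\ k\in K\Bigr\}$$
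are star-shaped about $\frac1n\sum_j\tr C_j\tr A_j$, for all $m$ and all complex $n\times n$ matrices $A_j,C_j$, if and only if $K=\SU(n)$.
\end{corollary}
\begin{proof}
The functions displayed are the coefficients of the space $V$ of Hermitian matrices under conjugation. By Schur's lemma the indicated point is their mean value. Also by Schur's lemma, the center of $K$ is finite, so $K$ is semisimple. By Theorem \ref{criterion} we must decide when (\ref{B}) is solvable. For $K=\SU(n)$ it is, since $V\simeq\R\oplus\mathfrak{su}(n)$.

Conversely, let $(t_p)$ be a solution. Each $\fk_p$ is a constituent of $V$, which forces $t_p=1$. Hence the Casimir operator $-\sum_p\Omega_p$ has eigenvalue $1$ on every nontrivial irreducible summand of $V\otimes\C=\C^n\otimes(\C^n)^*$.

Let $\nu$ be the sum of the highest weights of $\C^n$ and of its dual. Exactly one summand has highest weight $\nu$. Every other summand has a highest weight strictly below $\nu$ in the dominance order, and hence a strictly smaller Casimir eigenvalue (cf.\ \cite[\S13.4, Lemma C]{H}). The other summands are therefore trivial, and by Schur's lemma there is only one of them. So $\mathfrak{sl}_n(\C)$ is irreducible under $K$. It contains the nonzero subrepresentation $\fk\otimes\C$, whence $K=\SU(n)$.
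\end{proof}

\section{Examples}\label{secex}

{\bf Example 1. Reducible representations.} The three irreducible $8$-dimensional representations of $\operatorname{Spin}(8)$ are permuted by triality, so they have the same Casimir eigenvalue. Their sum therefore satisfies (A). For $\SU(2)$, distinct irreducible representations have distinct Casimir eigenvalues, so (A) holds only if all the nontrivial constituents are isomorphic.

\medskip\noindent
{\bf Example 2. A star-shaped range which is neither a disc nor a segment.} Let $K=\SO(3)\times\SO(3)$ and $V=\R^3\oplus(\R^3\otimes\R^3)$, where only the first factor acts on the first summand. Then (\ref{B}) has a solution, with $t_2=0$. Let $x$ and $y$ be the upper left entries of the two components of $k$. The coefficient $x+ixy$ has range
$$\{a+ib:\ |b|\leq|a|\leq1\},$$
which consists of two triangles meeting at $0$. So the first conclusion of Theorem \ref{irreducible} does not follow from (B) alone.

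\medskip\noindent
{\bf Example 3. Higher dimensional images.} The nonzero orbits of $\SO(3)$ in $\R^3$ are spheres. Thus the plane cannot be replaced by $\R^3$ in Theorem \ref{irreducible}.

\medskip
Finally, in the limit star-shapedness is the only restriction on a range.

\begin{proposition}
A nonempty compact set $S\subset\C$ is a Hausdorff limit of ranges of coefficients of irreducible representations of dimension at least $3$ if and only if it is star-shaped about $0$.
\end{proposition}
\begin{proof}
Star-shapedness about $0$ passes to Hausdorff limits, so one implication follows from Theorem \ref{irreducible}.

Conversely, $S$ is a limit of finite unions of segments, so we may assume $S=\bigcup_{j=1}^m[0,w_j]$. For $N\geq1$ and $d>m+1$, consider the function
$$G(x)=\sum_{j=1}^mw_j\,x_j^{2N}\qquad\text{on }S^{d-1}.$$
Its range does not depend on $d$, and it contains $S$. At each point at most one $x_j^2$ exceeds $1/2$, and the sum of $x_j^{2N}$ over the other indices is at most $2^{1-N}$. So the range of $G$ tends to $S$ as $N\to\infty$.

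Fix $N$ and put
$$P_d(t)=\int_{S^{d-2}}\bigl(t+i\sqrt{1-t^2}\,y_1\bigr)^{2N}dy,$$
where $dy$ is the invariant probability measure. This is Laplace's formula for the normalized Gegenbauer polynomial, so each $P_d(x_j)$ is a spherical harmonic of degree $2N$ on $S^{d-1}$. Since $\int y_1^2\,dy=1/(d-1)$, we have $P_d(t)\to t^{2N}$ uniformly on $[-1,1]$ as $d\to\infty$. Hence the range of $G_d(x)=\sum_jw_jP_d(x_j)$ tends to the range of $G$.

For a fixed unit vector $x_0$, the function $k\mapsto G_d(kx_0)$ has the same range as $G_d$. It is a coefficient of the irreducible representation of $\SO(d)$ on the spherical harmonics of degree $2N$.
\end{proof}

\end{document}
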